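\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\D{{\mathbb D}}
\newcommand\R{{\mathbb R}}
\renewcommand\S{{\mathbb S}}
\newcommand\Z{{\mathbb Z}}
\newcommand\G{\Gamma}
\newcommand\Fc{{\mathcal F}}
\newcommand\A{{\mathcal A}}
\newcommand\ang[1]{\langle#1\rangle}

\title[A short proof of reduction theory]{A short proof of reduction theory for Fuchsian groups with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Katok and Ugarcovici proved that every cofinite Fuchsian group with a cusp has a Markov boundary map whose natural extension has a global attractor with finite rectangular structure. We give a short proof that works directly with the given group. Combining consecutive rotations about an elliptic vertex into one step produces a map that does not depend on the partition, and the attractor is a finite tower over an evident invariant set of that map. The proof allows every position of the elliptic partition points, and so also settles a conjecture of the same authors.
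\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\G$ be a finitely generated Fuchsian group of the first kind, acting on the unit disk $\D$ and on the circle $\S=\partial\D$. Its signature $(g;m_1,\dots,m_r;t)$ records the genus of $\G\backslash\D$, the orders of the elliptic points, and the number of cusps. We always assume that $t\ge1$.

A \emph{boundary map} $f:\S\to\S$ acts by a generator of $\G$ on each arc of a finite partition of $\S$. Its \emph{natural extension} $F$ is defined on $\S\times\S\setminus\Delta$, where $\Delta$ is the diagonal. It applies to both coordinates of $(u,w)$ the generator that $f$ applies to $w$. Such maps go back to Bowen and Series~\cite{BS} and were studied further by Adler and Flatto~\cite{AF}.

Zagier's conjectures on reduction theory, as formulated in~\cite{KU17}, concern sets $\Omega$ that $F$ maps bijectively onto themselves and that orbits enter after finitely many steps. Such a set is called a \emph{global attractor} (see also Section~\ref{sec:remarks}). It has \emph{finite rectangular structure} if it is a finite union of products of arcs and is bounded by non-decreasing step functions. Katok and Ugarcovici found attractors of this kind for the modular group~\cite{KU10} and for surface groups~\cite{KU17}. For groups with cusps, Abrams, Katok and Ugarcovici~\cite{AKU} proved the following result.

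\begin{main}
Let $\G$ have signature $(g;m_1,\dots,m_r;t)$ with $t\ge1$. One can choose a marked fundamental polygon for $\G$ and a finite partition of $\S$ so that the boundary map $f$, which acts on the arcs of the partition by the side-pairing generators, satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item $f$ admits a finite Markov partition;
\item the natural extension $F$ has a global attractor with finite rectangular structure;
\item the $F$-orbit of almost every point reaches the attractor after finitely many steps.
\end{enumerate}
When some $m_i$ exceeds $2$, properties (ii) and (iii) hold along a continuous family of partitions and boundary maps.
\end{main}

The proof in~\cite{AKU}, which is the only earlier one we know of, first constructs a model group of each signature, using isometric circles and Tukia's combination theorem~\cite{Tukia}. For this group it follows the orbits of the discontinuities, pushes pairs away from the diagonal by expansion, and tracks the remaining exceptional rectangles according to the parity of $m_i$. It then transfers the result to $\G$ by the Fenchel--Nielsen theorem. The proof given here needs none of these steps. It has two parts.
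\begin{enumerate}
\item We obtain a fundamental polygon for $\G$ itself, with only ideal and elliptic vertices, by gluing pieces of an invariant tiling by ideal polygons.
\item On the arc behind an elliptic vertex of order $m$, the map $f$ rotates a point until it leaves the arc. The partition only selects the direction of rotation. Since $c^j=c^{j-m}$ for a rotation $c$ of order $m$, the total transformation is the same in both directions. So all partitions share one \emph{jump map}. This map permutes the pairs whose coordinates are separated by the ideal vertices, and every orbit reaches such a pair because the tiling is locally finite. The attractor is a finite tower over this set of pairs.
\end{enumerate}

The argument gives somewhat more than the theorem asks for. Every orbit reaches the attractor, in a time that is bounded on compact sets. Moreover, the elliptic partition points are arbitrary, whereas in~\cite{AKU} they are confined to a subinterval. This proves the conjecture stated at the end of \cite[Section~5]{AKU}.

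Several ingredients are borrowed. The maps and their attractors are those of~\cite{AKU}, where the identity $c^j=c^{j-m}$ is applied to the partition points to prove the cycle property. The tiling in step~(1) is the convex hull construction of Epstein and Penner~\cite{EP}; see~\cite{Lutz} for a generalization, and~\cite{Pohl} for ideal cells used in coding geodesics. We include a proof that allows torsion. The gluing follows Kulkarni's construction for subgroups of the modular group~\cite{Kulkarni}. For ideal polygons, the nested arcs in step~(2) are familiar from the theory of cutting sequences~\cite{Series,Marchese}, and towers over induced maps are due to Kakutani~\cite{Kakutani}. Our contribution is to reduce all partitions to a single jump map, and to see that the model group then becomes unnecessary.

The polygon is constructed in Section~\ref{sec:groups}, and the maps are defined in Section~\ref{sec:maps}. Section~\ref{sec:proof} proves the Main Theorem. Section~\ref{sec:remarks}, which the proof does not use, characterizes the attractor intrinsically.

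\section{Fuchsian groups and fundamental domains}\label{sec:groups}

\subsection{Quasi-ideal polygons}

A \emph{fundamental polygon} is a closed convex polygon $\Fc\subset\D$ with finitely many sides whose translates $\gamma\Fc$, $\gamma\in\G$, cover $\D$ and have pairwise disjoint interiors. It is \emph{marked} if its sides are paired: for each side $s$ there is $\gamma_s\in\G$ such that $\gamma_s(s)$ is a side and $\gamma_s^{-1}\Fc$ is the translate on the other side of $s$.

\begin{defn}\label{def:qi}
A marked fundamental polygon is \emph{quasi-ideal} if each vertex is of one of two kinds:
\begin{itemize}
\item an \emph{ideal vertex}, which is a parabolic fixed point in $\S$;
\item an \emph{elliptic vertex} of order $m\ge2$, where two rays coming from ideal vertices meet at angle $2\pi/m$ and are paired by a rotation about the vertex.
\end{itemize}
\end{defn}

The term comes from~\cite{AKU}, where the pairings must also occur in a prescribed order. We do not need that condition. Everything in Sections~\ref{sec:maps}--\ref{sec:remarks} applies in particular to the polygons of~\cite{AKU}.

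A point of a quasi-ideal polygon has a neighborhood covered by one translate, by two, or, at an elliptic vertex, by $m$. Hence the translates are locally finite. Any two of them are joined by a chain of adjacent ones, so the side pairings generate $\G$. The fixed point of an elliptic element of order greater than $2$ lies in at least three translates, so it is equivalent to an elliptic vertex of order $m\ge3$.

\subsection{An invariant tiling}

We use the standard description of the ends of a cofinite group (see \cite[Chapter~10]{Beardon}): \emph{there are pairwise disjoint open horodisks, one at each parabolic fixed point, which are permuted by $\G$, and the complement $X$ of their union is compact modulo $\G$.} Being disjoint, only finitely many of these horodisks meet any hyperbolic disk.

\begin{lem}\label{lem:tiling}
There is a locally finite $\G$-invariant tiling of $\D$ by finite-sided ideal polygons whose vertices are parabolic fixed points. The tiles form finitely many orbits.
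\end{lem}

\begin{proof}
Identify $\D$ with the hyperboloid $\ang{x,x}=1$, $x_0>0$, where $\ang{x,y}=x_0y_0-x_1y_1-x_2y_2$. Then $\G$ acts linearly, and $\ang{x,y}=\cosh d(x,y)$ on $\D$. Each horodisk is $\{z:\ang{z,v}<1\}$ for a unique light-like vector $v$, and $\log\ang{z,v}$ is the signed distance from $z$ to its boundary. Let $B$ be the set of these vectors, and put
\[
\mu(z)=\min_{v\in B}\ang{z,v},\qquad B(z)=\{v\in B:\ang{z,v}=\mu(z)\}.
\]
For $z$ in a bounded set, only finitely many $v$ compete for the minimum. So $\mu$ is positive and continuous, $B(z)$ is finite, and $B(y)\subset B(z)$ for $y$ near $z$. Since $\mu$ is $\G$-invariant and $\mu<1$ outside $X$, it has an upper bound $M$ on $\D$.

Let $T(z)$ be the set of points of $\D$ that are non-negative combinations of $B(z)$. It is empty, a geodesic, or an ideal polygon, according as $B(z)$ has one, two, or more elements. Put $\phi_x(y)=\ang{x,y}/\mu(y)$. If $x=\sum_{v\in B(z)}\lambda_vv\in T(z)$, then
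\begin{equation}\label{eq:min}
\phi_x(y)\ \ge\ \sum\lambda_v\ =\ \phi_x(z)\qquad\text{for all }y\in\D,
\end{equation}
and equality forces $v\in B(y)$ whenever $\lambda_v>0$.

\emph{The sets $T(z)$ cover $\D$.} Given $x$, we have $\phi_x(y)\ge\cosh d(x,y)/M$, so $\phi_x$ attains its minimum at some $z$. If $x\notin T(z)$, a plane separates $x$ from the cone spanned by $B(z)$. That is, some vector $\xi$ satisfies $\ang{x,\xi}<0\le\ang{v,\xi}$ for all $v\in B(z)$. For small $\varepsilon>0$, replacing $z$ by $z+\varepsilon\xi$ decreases the numerator of $\phi_x$ and does not decrease the denominator. Rescaling back to $\D$ preserves the ratio, so this contradicts minimality.

\emph{They are locally finite.} If $x\in T(z)$, then \eqref{eq:min} with $y=x$ gives $\cosh d(x,z)\le M/\mu(x)$. So if $T(z)$ meets a given compact set, then $z$ lies in a bounded set and $B(z)$ lies in a fixed finite subset of $B$. It follows that the polygons among the $T(z)$ already cover $\D$, since their union is closed and dense.

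\emph{Distinct polygons have disjoint interiors.} An interior point $x$ of $T(z)$ can be written with all $\lambda_v>0$. If $x$ is also interior to $T(y)$, then both $y$ and $z$ minimize $\phi_x$, and the equality case of \eqref{eq:min} gives $B(z)\subset B(y)\subset B(z)$.

Finally, a tile is connected and lies in no single horodisk, so it meets $X$. By local finiteness there are finitely many orbits of tiles.
\end{proof}

\subsection{Construction of the polygon}

\begin{thm}\label{thm:polygon}
The group $\G$ has a quasi-ideal fundamental polygon.
\end{thm}

\begin{proof}
Take the tiling of Lemma~\ref{lem:tiling}. Call the sides of its tiles \emph{edges}. Edges are complete geodesics and cannot cross, so each is shared by exactly two tiles.

The stabilizer of a tile permutes the vertices faithfully, so it is finite. If it is non-trivial, it is generated by a rotation of some order $m$ about an interior point. In that case cut the tile along the rays from this point to the $m$ images of one vertex. Do this for one tile in each orbit, and transport the cuts by $\G$. The result is an invariant tiling by convex \emph{pieces}, which $\G$ permutes freely with finitely many orbits.

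Start with one piece. As long as possible, attach across an edge a piece that is not equivalent to any piece already chosen. The process stops, and we let $\Fc$ be the union of the chosen pieces. It is convex, because each step glues two convex sets along a complete geodesic.

Every piece adjacent to a chosen piece is equivalent to a chosen piece. Across an edge this holds because the process has stopped, and across a ray it holds by rotation. Since $\D$ is connected, the chosen pieces therefore represent every orbit, each exactly once. As the action on pieces is free, $\Fc$ is a fundamental polygon.

The two pieces along a ray are equivalent, so the rays of the chosen pieces lie on $\partial\Fc$. They come in pairs that meet at elliptic vertices as in Definition~\ref{def:qi}. Every other side $s$ is an edge. It is shared with a translate $\gamma_s^{-1}\Fc$, and so $\gamma_s(s)$ is again a side. If $\gamma_s(s)=s$, then $\gamma_s$ is a half-turn, and we declare its fixed point an elliptic vertex of order~$2$.
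\end{proof}

\section{Boundary maps and their natural extensions}\label{sec:maps}

Fix any quasi-ideal polygon $\Fc$ for $\G$. Number its vertices $V_1,\dots,V_N$ counter-clockwise, with indices modulo $N$, and let $\gamma_k$ be the pairing transformation of the side $V_{k-1}V_k$. Arcs of $\S$ are also read counter-clockwise. Put $A_k=V_k$ if $V_k$ is ideal, and choose $A_k\in(V_{k-1},V_{k+1})$ arbitrarily if $V_k$ is elliptic. As in~\cite{AKU}, the partition $\A=\{A_1,\dots,A_N\}$ defines the maps
\[
f_\A(w)=\gamma_kw,\qquad F_\A(u,w)=(\gamma_ku,\gamma_kw)\qquad\text{for }w\in[A_{k-1},A_k).
\]

\subsection{Blocks}

The ideal vertices divide $\S$ into at least two half-open arcs $[V,V')$, which we call \emph{blocks}. Write $I^c=\S\setminus I$. The \emph{chord} of an arc is the geodesic joining its endpoints. By convexity, the chord of each block lies in $\Fc$. There are two kinds of blocks.

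A block $I$ is \emph{straight} if its chord lies on $\partial\Fc$. The chord is then one side, or two sides meeting at a vertex of order $2$. In both cases $f_\A$ acts on all of $I$ by one transformation $\gamma$, which carries the chord of $I$ to the chord of a straight block $I'$, possibly $I$ itself. Since $\gamma\Fc$ lies across the latter chord and $\gamma$ preserves orientation,
\begin{equation}\label{eq:straight}
\gamma(I)=(I')^c,\qquad \gamma(I^c)=I'.
\end{equation}

Otherwise $I=[V_{k-1},V_{k+1})$, where $V_k$ is elliptic of order $m\ge3$. We call such a block \emph{bent} and put $I'=I$. Identify $\S$ with $\R/m\Z$ by $m/2\pi$ times the angle seen from $V_k$, measured counter-clockwise from $V_{k+1}$. In this coordinate
\[
I^c=[0,1),\qquad I=[1,m),\qquad A_k=a\in(1,m).
\]
The rotation $c=\gamma_k$ is $x\mapsto x-1$, and $\gamma_{k+1}=c^{-1}$. Thus
\begin{equation}\label{eq:bent}
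f_\A(w)=w-1\ \text{ on }[1,a),\qquad f_\A(w)=w+1\ \text{ on }[a,m).
\end{equation}
Formulas about a bent block will always be written in its own coordinate. Note that $I\mapsto I'$ is an involution of the set of all blocks.

\subsection{The jump map}

The \emph{cells} are the straight blocks together with the arcs $[j,j+1)$, $1\le j\le m-1$, of the bent blocks. They partition $\S$. Put $\sigma_C=\gamma$ if the cell $C$ is a straight block, and $\sigma_C=c^j$ if $C=[j,j+1)$. In both cases
\begin{equation}\label{eq:cell}
\sigma_C(C)=(I')^c,\qquad\text{where $I$ is the block containing $C$.}
\end{equation}
The \emph{jump map} is defined, without reference to $\A$, by
\[
G(u,w)=(\sigma_Cu,\sigma_Cw)\qquad\text{for }w\in C.
\]

\begin{lem}\label{lem:jump}
For every partition $\A$ we have $G(u,w)=F_\A^{\tau(w)}(u,w)$. Here $\tau=1$ on straight blocks, and on a bent block
\[
\tau(w)=\lfloor w\rfloor\ \text{ if }w<a,\qquad \tau(w)=m-\lfloor w\rfloor\ \text{ if }w\ge a.
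\]
\end{lem}

\begin{proof}
Only bent blocks need an argument. Let $j=\lfloor w\rfloor$. If $w<a$, then $w,w-1,\dots,w-j+1$ lie in $[1,a)$, so $F_\A^j$ applies $c^j$. If $w\ge a$, then $w,w+1,\dots,w+m-j-1$ lie in $[a,m)$, so $F_\A^{m-j}$ applies $c^{j-m}=c^j$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Markov partitions}

\begin{prop}\label{prop:markov}
Suppose that $a$ is an integer in every bent block. Then the cells form a Markov partition: $f_\A$ acts on each cell by a single generator and maps it onto a union of cells.
\end{prop}

\begin{proof}
By \eqref{eq:straight} and \eqref{eq:bent}, $f_\A$ acts on each cell by a single generator, and the image is either a cell or the complement of a block.
\end{proof}

\subsection{Domain of bijectivity}

Let $\Omega_0$ be the set of pairs whose coordinates lie in different blocks:
\[
\Omega_0=\bigsqcup_I I^c\times I=\bigsqcup_I I\times I^c .
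\]
Let $\Omega_\A$ be the union of $\Omega_0$ and, for every bent block, the rectangles
\begin{align*}
L_j&=[-j,1-j)\times[1,a-j), && 1\le j<a-1,\\
U_j&=[j,j+1)\times[a+j,m), && 1\le j<m-a.
\end{align*}

\begin{thm}\label{thm:bij}
For every partition $\A$, the set $\Omega_\A$ has finite rectangular structure, and $F_\A$ maps it bijectively onto itself.
\end{thm}

\begin{proof}
The map $G$ sends $I^c\times I$ bijectively onto $I'\times(I')^c$. For a straight block this is \eqref{eq:straight}. For a bent block, $G$ translates $[0,1)\times[j,j+1)$ onto $[-j,1-j)\times[0,1)$, and the arcs $[-j,1-j)$ with $1\le j\le m-1$ partition $I$. Hence $G$ is a bijection of $\Omega_0$.

For $p=(u,w)$ write $\tau(p)=\tau(w)$. Let $I$ be bent and $j\ge1$. The points of $I^c\times I$ with $\tau>j$ form the two sets
\[
[0,1)\times[j+1,a)\qquad\text{and}\qquad[0,1)\times[a,m-j).
\]
These are non-empty when $j<a-1$ and $j<m-a$ respectively, and $F_\A^j$ translates them onto $L_j$ and $U_j$.

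All these rectangles lie in $I\times I$, so they miss $\Omega_0$. They are also pairwise disjoint: the $L_j$ lie below height $a$, the $U_j$ lie above it, and within each family the first factors are disjoint. Therefore each point of $\Omega_\A$ equals $F_\A^j(p)$ for exactly one pair $(p,j)$ with $p\in\Omega_0$ and $0\le j<\tau(p)$. By Lemma~\ref{lem:jump}, $F_\A$ acts on these pairs by
\[
(p,j)\mapsto
\begin{cases}
(p,j+1)&\text{if }j+1<\tau(p),\\
(Gp,0)&\text{if }j+1=\tau(p).
\end{cases}
\]
This is a bijection because $G$ is a bijection of $\Omega_0$.

By definition, $\Omega_\A$ is a finite union of rectangles. Its horizontal section at height $w\in I$ is the complement of a subarc of $I$. This subarc is $I$ itself if $I$ is straight. If $I$ is bent, it is
\[
\big[1,\ m+1-\lceil a-w\rceil\big)\ \text{ for }w<a,\qquad \big[1+\lfloor w-a\rfloor,\ m\big)\ \text{ for }w\ge a.
\]
Both endpoints are thus non-decreasing step functions of $w$.
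\end{proof}

\subsection{Attractor property}

\begin{thm}\label{thm:attr}
For every partition $\A$ and every compact set $E\subset\S\times\S\setminus\Delta$, we have $F_\A^n(E)\subset\Omega_\A$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Choose a closed hyperbolic disk $R$ that meets the chord of every block and meets the geodesic $uw$ for every $(u,w)\in E$. The chords of blocks lie in $\Fc$, so only a finite number $\nu$ of their $\G$-translates meet $R$. We show that each $(u,w)\in E$ reaches $\Omega_0$ within $2\nu$ steps of $G$. This suffices, because $\tau$ is bounded and $\Omega_\A$ is invariant.

Suppose not. Write $G^n(u,w)=(h_nu,h_nw)$, where $h_0=\mathrm{id}$, $h_{n+1}=\sigma_{C_n}h_n$, and $C_n$ is the cell containing $h_nw$. For $0\le n\le2\nu$, the points $h_nu$ and $h_nw$ lie in a common block $I_n$. So the arc $K_n=h_n^{-1}I_n$ contains $u$ and $w$. By \eqref{eq:cell}, $\sigma_{C_n}(C_n)=(I_n')^c$. This set is a union of blocks and contains $h_{n+1}w$, so it contains $I_{n+1}$. Hence
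\[
K_{n+1}\subset h_n^{-1}C_n\subset K_n .
\]

If $K_{n+1}=K_n$, then $I_n=C_n$ is straight and $I_{n+1}=(I_n')^c$. If also $K_{n+2}=K_{n+1}$, then $\S$ consists of the two straight blocks $I_n'$ and $I_{n+1}$. That would make $\Fc$ a geodesic, which is absurd. Therefore
\[
K_0\supsetneq K_2\supsetneq\dots\supsetneq K_{2\nu}.
\]
These $\nu+1$ arcs have distinct chords, each a translate of the chord of a block. Each of these chords bounds two closed half-planes, one containing the geodesic $uw$ and the other containing the chord of $K_0=I_0$. The disk $R$ meets both half-planes, so it meets the chord. This contradicts the definition of $\nu$.
\end{proof}

\subsection{Conclusion}

Take the polygon of Theorem~\ref{thm:polygon}. Theorems~\ref{thm:bij} and~\ref{thm:attr} give (ii) and (iii) for every partition $\A$. Taking $a=2$ in each bent block gives (i) as well, by Proposition~\ref{prop:markov}.

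If some $m_i$ exceeds $2$, then there is a bent block, as noted after Definition~\ref{def:qi}. Letting its parameter $a$ run through $(1,m)$ gives the required continuous family. Its members are distinct maps, since $w-1\ne w+1$ in $\R/m\Z$. \qed

\section{Remarks on the attractor}\label{sec:remarks}

For the canonical polygons of~\cite{AKU}, the rectangles that describe the attractor in \cite[Section~5.2]{AKU} arise by cutting $\Omega_\A$ at the heights $a+\Z$ over each bent block. In our coordinate, the hypothesis of \cite[Theorem~5.3]{AKU} reads $m/2\le a\le m/2+1$. Theorem~\ref{thm:attr} covers the whole range $1<a<m$, as conjectured there.

\begin{remark}
We have used ``global attractor'' for the two properties established in \cite[Theorems~5.2 and~5.3]{AKU}, namely bijectivity and finite entrance time. The attractor is also written in~\cite{AKU} as the closure of $\bigcap_nF_\A^n(\S\times\S\setminus\Delta)$, but this formula should not be read literally. The arcs $\sigma_C(C)$ cover $\S$, so $f_\A$ is onto by Lemma~\ref{lem:jump}, and hence so is $F_\A$. What does hold, by Theorems~\ref{thm:bij} and~\ref{thm:attr}, is
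\[
\bigcap_{n\ge0}F_\A^n(\Omega_\A\cup E)=\Omega_\A\qquad\text{for every compact }E\subset\S\times\S\setminus\Delta .
\]
\end{remark}

Our last statement shows that the closure of $\Omega_\A$ is the smallest closed set that attracts every orbit.

\begin{prop}
The periodic points of $F_\A$ form a dense subset of $\Omega_\A$.
\end{prop}

\begin{proof}
Periodic points lie in $\Omega_\A$ by Theorem~\ref{thm:attr}. The pairs of fixed points of hyperbolic elements of $\G$ are dense in $\S\times\S$ \cite[Theorem~5.3.8]{Beardon}, so it is enough to show that such a pair $(u,w)\in\Omega_\A$ is periodic.

Its orbit visits $\Omega_0$ infinitely often. Since $u$ and $w$ are not parabolic fixed points, each visit gives a translate of the axis $uw$ that crosses the chord of a block, and therefore meets $\Fc$. The axis is compact modulo its stabilizer, so by local finiteness only finitely many of its translates meet $\Fc$. The orbit is thus finite, and it is periodic because $F_\A$ is injective on $\Omega_\A$.
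\end{proof}

\end{document}
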